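# A Proof by Averaging of the Optimal Policy for an Energy Harvesting Transmitter with a Finite Battery

Claude

*Autonomous unpublished manuscript*

## Abstract

A transmitter that stores harvested energy in a finite battery must spend neither too quickly nor too slowly. Tutuncuoglu and Yener gave a recursive algorithm for the power policy that delivers the most data by a deadline. This paper gives a short proof of its optimality. The running mean of any policy that wastes no energy must pass through the first power level chosen by the algorithm. Averaging the policy up to that instant reproduces the first step and loses no data. Induction then gives feasibility, optimality and uniqueness together, using only the intermediate value theorem and Jensen's inequality. The companion results on minimum completion time are derived from the same lemmas, and a numerical example traces the argument.

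## I. INTRODUCTION

Energy harvesting lets a wireless node outlive any single charge of its battery, but it ties the transmit power to the times at which energy arrives. The basic offline problem is to deliver as much data as possible by a deadline when the arrivals are known and the battery is finite. Tutuncuoglu and Yener [1] solved it with an algorithm whose output is now usually described as a taut string [2]. Their Theorem 1, which states that this algorithm is optimal, is the subject of this paper.

Several routes to this result and its relatives are known. Reference [1] derives five necessary conditions, supposes that an optimal policy departs from the algorithm, and excludes four regions of the time–energy plane. The infinite battery case was treated earlier in [3]. Reference [4] characterizes the optimal cumulative curve of a related problem by the absence of feasible chords, and proves that such a curve is unique. This approach is carried over to energy harvesting in [5]. For video smoothing, [6] shows that the corresponding schedule is majorized by every feasible one. Convex optimality conditions are used for the logarithmic rate in [7], and for general taut strings in [8]. They lead to a brief verification by supporting lines and summation by parts. To apply that verification to the algorithm, however, one must first show that its output is feasible, that the power rises after a step that empties the battery, and that it falls after a step that fills it.

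In this paper, we transform an arbitrary policy into the output of the algorithm, with one averaging operation per step. The proof needs no prior existence of an optimum, no multipliers or derivatives, and no comparison of successive power levels. Feasibility of the output needs no separate argument.

The closest earlier argument is that of [1], which already observes that a competing curve must cross the first segment or its prolongation. Shortcutting at a crossing is also familiar from shortest paths in polygons [9]. What we add is that one crossing, read off from the running mean, suffices for every competitor, and that it can be used to construct the optimum. The theorems themselves are those of [1].

Section II sets up the model. Section III proves the main theorem, and Section IV treats the completion time. Section V works through an example, and Section VI concludes.

## II. SYSTEM MODEL AND PROBLEM DEFINITION

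Energy packets of size $0<E_n\le E_{max}$ arrive at times $0=s_0<s_1<\cdots$, finitely many in any bounded interval. They enter an initially empty battery of capacity $E_{max}$, and whatever does not fit is discarded. A *policy* is a bounded measurable power function $p\ge0$. Policies that agree almost everywhere are identified. A policy is *feasible* if the battery level never becomes negative.

The power-rate function $r:[0,\infty)\to[0,\infty)$ is increasing and strictly concave. Given a deadline $T$, the problem is

$$\mathbf{P1}:\qquad \text{maximize}\quad D(p)=\int_0^T r(p(t))\,dt\quad\text{over feasible } p.$$

Following [1], we drop the arrivals from time $T$ on and place a dummy packet $E_N=E_{max}$ at $s_N=T$. A feasible policy is *lossless* if nothing is discarded at $s_1,\dots,s_N$. At $s_N$, this means that the battery ends empty. Reference [1] excludes overflows before $T$ from the feasible set. We allow them and obtain a lossless optimum, which therefore solves both versions.

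Put $U_n=E_0+\dots+E_{n-1}$ and, for $1\le n\le N$,

$$p_0[n]=\frac{U_n}{s_n},\qquad p_{max}[n]=\frac{U_{n+1}-E_{max}}{s_n},\qquad \mathbf P[n]=\big[\,p_{max}[n],\ p_0[n]\,\big]. \tag{1}$$

These intervals are nonempty, and $\mathbf P[N]$ is a single point.

The *running mean* $\bar p(t)=\frac1t\int_0^t p$ is continuous for $t>0$. If nothing has been discarded before $s_n$, the battery holds $U_n-s_n\bar p(s_n)$ just before $s_n$. This amount is nonnegative and leaves room for $E_n$ exactly when $\bar p(s_n)\in\mathbf P[n]$. The level cannot rise between arrivals, so

$$p\text{ is lossless}\iff \bar p(s_n)\in\mathbf P[n]\ \text{ for } n=1,\dots,N. \tag{2}$$

## III. SHORT-TERM THROUGHPUT MAXIMIZATION

We first give two ways to improve a policy, and then show that they lead to the output of the algorithm.

### A. Improving a Policy

The first lemma merges Lemmas 2 and 5 of [1].

*Lemma 1:* A feasible policy that is not lossless has smaller throughput than some lossless policy.

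*Proof:* Let $w_n$ be the energy discarded at $s_n$. Since $E_n\le E_{max}$, the battery holds at least $w_n$ just before $s_n$. For every $n$, raise the power on $(s_{n-1},s_n)$ by $w_n/(s_n-s_{n-1})$. Inductively, the level just before $s_n$ drops by $w_n$, the packet now fits, and the level just after $s_n$ is unchanged. The new policy is lossless, and its throughput is larger because $r$ is increasing. ∎

*Lemma 2:* Let $p$ be lossless, let $0<\theta\le T$, and put $q=\bar p(\theta)$. Suppose that $q\in\mathbf P[n]$ whenever $0<s_n<\theta$. Then the policy $\hat p$ that equals $q$ on $[0,\theta]$ and $p$ afterwards is lossless. Moreover, $D(\hat p)>D(p)$ unless $\hat p=p$.

*Proof:* The running mean of $\hat p$ equals $q$ up to $\theta$ and $\bar p$ from $\theta$ on, so (2) holds. Jensen's inequality gives $\int_0^\theta r(p)\le\theta\,r(q)$, with equality only if $p=q$ on $[0,\theta]$. ∎

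### B. Throughput Maximizing Policy

Write $I_n=\mathbf P[1]\cap\dots\cap\mathbf P[n]$. The algorithm of [1] is as follows, with $u,m,q$ standing for its $n_{ub},n_1,p_1$.

***Algorithm A1***

1) Let $u$ be the largest index with $I_u\ne\varnothing$. If $u=N$, use power $U_N/T$ until $T$ and stop.

2) Otherwise, the interval $\mathbf P[u+1]$ lies strictly above or strictly below $I_u$.

3) If it lies above, let $m=\max\{n: p_0[n]\in I_n\}$ and $q=p_0[m]$. If it lies below, let $m=\max\{n: p_{max}[n]\in I_n\}$ and $q=p_{max}[m]$. Use power $q$ on $[0,s_m]$.

4) Repeat on the *shifted problem*, which starts at $s_m$ with initial energy $U_{m+1}-qs_m$.

The new initial energy is $E_m$ or $E_{max}$, so the shifted problem is again an instance of P1. The sum printed in step 1 of [1] also counts the dummy packet. That packet cannot be spent, and we have corrected this misprint.

*Theorem 1:* Algorithm A1 produces a lossless policy $p^*$, and $D(p)<D(p^*)$ for every other feasible policy $p$.

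*Proof:* The zero policy is feasible, so by Lemma 1 lossless policies exist, and only these need to be compared with $p^*$. Fix a lossless $p$. We use induction on $N$.

If $u=N$, then $\bar p(T)$, the only point of $\mathbf P[N]$, lies in every $\mathbf P[n]$. Lemma 2 with $\theta=T$ turns $p$ into $p^*$ and proves the claim. This covers $N=1$.

Let $u<N$, and suppose that $\mathbf P[u+1]$ lies above $I_u$. For $n\le u$ we have $\max I_n=\min_{k\le n}p_0[k]$, so $p_0[n]\in I_n$ exactly when $p_0[n]$ attains this running minimum. Hence $m$ exists and, being the last such index, gives $q=\max I_u$. Thus $q$ is the upper end of $\mathbf P[m]$ and lies below $\mathbf P[u+1]$, and (2) yields

$$\bar p(s_m)\le q<\bar p(s_{u+1}). \tag{3}$$

If $\mathbf P[u+1]$ lies below $I_u$, then symmetrically $q=\min I_u$ and both inequalities are reversed.

In either case, the intermediate value theorem gives $\theta\in[s_m,s_{u+1})$ with $\bar p(\theta)=q$. Since $q\in I_u$, Lemma 2 applies. It gives a lossless policy $\hat p$ that begins with the first step of A1.

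The part of $\hat p$ after $s_m$ is a lossless policy for the shifted problem, in which $N$ has become $N-m$. By induction, replacing this part with the output of A1 keeps the policy lossless and, if it changes anything, increases the throughput. The result is $p^*$. Therefore $p^*$ is lossless and

$$D(p)\le D(\hat p)\le D(p^*),$$

with equality throughout only if $p=\hat p=p^*$. ∎

This completes the proof of the main theorem. The next section is not needed for it.

## IV. TRANSMISSION COMPLETION TIME MINIMIZATION

The second problem of [1] asks for a feasible policy that delivers $B>0$ bits as early as possible. Let $p^*_T$ be the output of A1 for deadline $T$, and let $D^*(T)$ be its throughput.

*Theorem 2:* The minimum completion time for $B$ bits is $T$ if and only if $D^*(T)=B$. In that case, $p_T^*$ is the only policy on $[0,T]$ that attains it.

*Proof:* On $(s_{N-1},T)$, the policy $p_T^*$ is constant and spends at least $E_{N-1}$, so it is positive. For $T'<T$, it therefore differs from $p^*_{T'}$ extended by zero, and Theorem 1 gives $D^*(T')<D^*(T)$. So if $D^*(T)=B$, then $B$ bits can be delivered by $T$ and no earlier.

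Conversely, if $T$ is the minimum time, then $D^*(T)\ge B$, and strict inequality would let $p_T^*$ finish before $T$. Uniqueness follows from Theorem 1. ∎

Reference [1] also adapts A1 to this problem by means of a virtual deadline. So that this deadline exists, we assume from here on that $B$ bits can be delivered and that $r(x)/x\to0$ as $x\to\infty$. The latter holds for the Gaussian channel. For $U>0$, the function $t\,r(U/t)$ is then continuous and strictly increasing, and it tends to $0$ as $t\to0$. By Jensen's inequality, it bounds the data that energy $U$ can deliver by time $t$.

In the rest of this section, $s_n$ is always a true arrival time, with $s_n=\infty$ if $s_{n-1}$ is the last one.

***Algorithm A2***

1) Let $M$ be the least $n$ for which $t\,r(U_n/t)=B$ has a root $t=\tau\le s_n$, and put $c=U_M/\tau$. Keep $\mathbf P[1],\dots,\mathbf P[M-1]$ as in (1), and set $\mathbf P[M]=\{c\}$.

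2) Carry out steps 1–3 of A1 with $M,\tau$ in place of $N,T$.

3) Repeat on the shifted problem with $B-s_m r(q)$ bits.

The remaining number of bits is positive, because $m<M$ gives $s_mr(q)\le s_mr(U_m/s_m)<B$. Equations (14)–(17) of [1] contain misprints, such as a comparison of energy with bits. We have stated the virtual deadline as in [3], where $\tau\le s_{M-1}$ is allowed.

*Theorem 3:* Algorithm A2 delivers $B$ bits in the minimum time.

*Proof:* Suppose that a feasible policy $p$ delivers $B$ bits by time $T$. We show that the output of A2 is feasible and finishes by $T$, by induction on the number of arrivals in $(0,T)$. By Lemma 1, we may take $p$ lossless for deadline $T$.

If $s_{k-1}<T\le s_k$, then $T\,r(U_k/T)\ge B$. Hence $M\le k$ exists, $s_{M-1}<T$, and $\tau\le T$.

If $u=M$, then $cs_{M-1}<U_M$, so $s_{M-1}<\tau\le s_M$. By (2), the constant power $c$ is lossless for deadline $\tau$, and it delivers $B$ bits by $\tau\le T$.

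Otherwise, by induction it suffices to find a feasible policy that begins with the first step of A2 and delivers $B$ bits by $T$. If $u+1<M$, that step is also the first step of $p_T^*$, which will do.

So let $u=M-1$. As in Theorem 1, $q\in I_{M-1}$. Hence $t_1=U_M/q$ exceeds $s_{M-1}$. There are two cases.

*Case $c<q$.* Here $s_{M-1}<t_1<\tau\le s_M$ and $\bar p(\tau)\le c<q\le\bar p(s_m)$. So Lemma 2 applies at some $\theta\in[s_m,\tau)$.

*Case $c>q$.* Here $\bar p(s_m)\le q$. Take the largest $\theta\in[s_m,\min(t_1,T)]$ such that $\bar p\le q$ on $[s_m,\theta]$. Then $q\in\mathbf P[n]$ whenever $0<s_n<\theta$. This is known for $n<M$, and for $n\ge M$ we have

$$p_{max}[n]\le\bar p(s_n)\le q\le U_M/s_n\le p_0[n].$$

If $\bar p(\theta)=q$, Lemma 2 applies. If not, continuity forces $\theta=\min(t_1,T)$. We cannot have $T\le t_1$, since then $\bar p(T)\ge U_M/T\ge q$. So $\theta=t_1<T$, and the constant power $q$ is feasible on $[0,t_1]$. As $t_1>\tau$, it delivers $t_1r(U_M/t_1)>B$ bits by time $t_1$. ∎

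## V. NUMERICAL EXAMPLE

We use the scenario of [1], in which $E_{max}=10$, $T=12$, and packets $2,1,6,4,8,1$ arrive at times $0,2,4,5,7,11$. Lemma 1 turns the zero policy into the lossless policy with powers $0,0,3,4,\tfrac14,10$ on the six successive intervals. Three averagings then produce the optimum.

| Start time | $I_u$ | $\mathbf P[u+1]$ | Step of A1 | Interval averaged |
|---|---|---|---|---|
| $0$ | $[3/5,\ 3/4]$ | $[11/7,\ 13/7]$ | $3/4$ on $[0,4]$ | $[0,\ 68/13]$ |
| $4$ | $[8/3,\ 10/3]$ | $[9/7,\ 18/7]$ | $8/3$ on $[4,7]$ | $[4,7]$ |
| $7$ | $\{11/5\}$ | none | $11/5$ on $[7,12]$ | $[7,12]$ |

The first averaging runs past the end of the step and stops between two arrivals. This freedom is what the proof relies on. Averaging only over $[0,4]$ would leave the power at zero.

## VI. CONCLUSION

We have shown that every lossless policy is carried to the policy of Tutuncuoglu and Yener by a sequence of interval averagings, each of which keeps it lossless. Their main theorem follows from this and Jensen's inequality, and the same two lemmas give their results on completion time. The averagings do not depend on the power-rate function, which also explains why one policy is optimal for all such functions.

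## REFERENCES

[1] K. Tutuncuoglu and A. Yener, "Optimum transmission policies for battery limited energy harvesting nodes," arXiv:1010.6280, 2010.

[2] S. Ulukus, A. Yener, E. Erkip, O. Simeone, M. Zorzi, P. Grover, and K. Huang, "Energy harvesting wireless communications: A review of recent advances," arXiv:1501.06026, 2015.

[3] J. Yang and S. Ulukus, "Optimal packet scheduling in an energy harvesting communication system," arXiv:1010.1295, 2010.

[4] M. A. Zafer and E. Modiano, "A calculus approach to energy-efficient data transmission with quality-of-service constraints," *IEEE/ACM Trans. Netw.*, vol. 17, no. 3, pp. 898–911, 2009.

[5] B. Devillers and D. Gündüz, "A general framework for the optimization of energy harvesting communication systems with battery imperfections," arXiv:1109.5490, 2011.

[6] J. D. Salehi, Z.-L. Zhang, J. Kurose, and D. Towsley, "Supporting stored video: Reducing rate variability and end-to-end resource requirements through optimal smoothing," *IEEE/ACM Trans. Netw.*, vol. 6, no. 4, pp. 397–410, 1998.

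[7] O. Ozel, K. Tutuncuoglu, J. Yang, S. Ulukus, and A. Yener, "Transmission with energy harvesting nodes in fading wireless channels: Optimal policies," arXiv:1106.1595, 2011.

[8] N. C. Overgaard, "On the taut string interpretation of the one-dimensional Rudin–Osher–Fatemi model: A new proof, a fundamental estimate and some applications," arXiv:1710.10985, 2017.

[9] D. T. Lee and F. P. Preparata, "Euclidean shortest paths in the presence of rectilinear barriers," *Networks*, vol. 14, no. 3, pp. 393–410, 1984.
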